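\documentclass[a4paper,reqno]{amsart}

\usepackage[british]{babel}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\diag}{diag}
\newcommand{\isdef}{\mathrel{\mathrel{\mathop:}=}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Kb}{\mathbf{K}}
\newcommand{\tp}{\intercal}
\newcommand{\ple}{\preccurlyeq}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[On total variation compressed sensing]{On the logarithmic factor in
total variation compressed sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

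\begin{document}

\begin{abstract}
We study the recovery of \(N\times N\) images from \(m\) linear measurements, up to the best \(s\)-term approximation error of their gradient. Needell and Ward proved such a guarantee for \(m\sim s\log(N^2/s)\) with an additional factor \(\log(N^2/s)\) in the error, and conjectured that this factor can be removed. We lower it to \(\log^{1/4}(N^2/s)\) and show that, for \(s\geq N^2/(\log N)^\beta\) with any fixed \(\beta\), no measurement matrix and no decoder can do better. The conjecture is therefore false. The reason is that, in this range, the Gelfand widths of the total variation ball are of order \(m^{-1/2}\log^{3/4}(N^2/m)\). For Gaussian matrices and all \(s\), we show that total variation minimisation needs exactly the order of \(s\log^{3/2}(N^2/s)\) measurements. In contrast, the conjectured bound can be attained for each fixed image with high probability.
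\end{abstract}

\maketitle

\section{Introduction}

A signal with \(d\) entries cannot be recovered from \(m<d\) linear measurements unless something is known about it. The best understood assumption is compressibility. If \(\sigma_s(v)_p\) denotes the error of the best \(s\)-term approximation of \(v\) in \(\ell^p\), then \(m\sim s\log(ed/s)\) suitable measurements determine every \(v\in\R^d\) up to a Euclidean error of order \(s^{-1/2}\sigma_s(v)_1\). This number of measurements is optimal, as follows from the Gelfand widths of the \(\ell^1\)-ball \cite{GG84,Kas77}; see also \cite{FR13}.

For an image \(x\in\R^{N\times N}\), the natural compressible object is the discrete gradient \(\nabla x\), and the standard decoder minimises the total variation. The first guarantee for this method with a near-optimal number of measurements is due to Needell and Ward \cite{NW13}. They constructed \(m\sim s\log(N^2/s)\) measurements for which the minimiser \(\hat x\) satisfies
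\begin{equation}\label{eq:NW}
	\|x-\hat x\|_2\lesssim\log(N^2/s)\,\frac{\sigma_s(\nabla x)_1}{\sqrt s}
	\qquad\text{for all }x\in\R^{N\times N}.
\end{equation}
They conjectured that the logarithm in \eqref{eq:NW} is an artefact of their proof, and removed it at the price of further logarithmic factors in \(m\).

A related gap exists for Gaussian measurements. Cai and Xu \cite{CX15} showed that \(s\log^3N\) of them suffice to recover all images with an \(s\)-sparse gradient, see also the survey \cite{KKS17}. Inserting the estimates of H\"utter and Rigollet \cite{HR16} into their argument gives \(s\log^2N\). As far as we know, no lower bound beyond \(s\log(N^2/s)\) was available, either for Gaussian or for arbitrary matrices.

In this article, we close both gaps. We show that the factor in \eqref{eq:NW} can be replaced by \(\log^{1/4}(N^2/s)\). If \(s\geq N^2/(\log N)^\beta\), which includes the case of a fixed sampling ratio and large images, we prove that this is optimal among \emph{all} matrices and \emph{all} decoders. In this range, a guarantee without logarithm requires the order of \(s\log^{3/2}(N^2/s)\) measurements. For Gaussian matrices, the same number is necessary and sufficient for every \(s\). Finally, we show that the obstruction lies in the words ``for all \(x\)'': a two-stage decoder attains the conjectured bound for each fixed image with high probability.

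Harbrecht and von Rickenbach \cite{HvR24} write the change from isotropic to tensor-product wavelets by means of Kronecker products with an identity. They bound it in \(\ell^2\) by stability and in \(\ell^p\), \(p\leq1\), by its column sums, and conclude that it preserves compressibility. We use this principle to extend the recovery of a fixed image to the tensor-product Haar basis. For the lower bound, we construct a change of coordinates from the measurement matrix itself. In the new coordinates, the correction which hides a sparse image from the measurements resembles white noise on small patches, and bounded column sums ensure that the sparse image remains cheap. We then replace the noise by a function with the same measurements but much smaller total variation.

The exponent \(\frac34\) behind our results is not new. It goes back to the matching theorem of Leighton and Shor \cite{LS89}, and we use it in the form given by Ding and Wirth \cite{DW23}; see \cite{OPW25} for a recent account. With this input, the results on Gaussian matrices follow by established techniques. The main new step is Theorem \ref{thm:abstract}, which bounds the Gelfand widths of \(\ell^1\)-sums of an arbitrary normed space from below by a Gaussian mean width.

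Section \ref{sec:images} introduces the setting and the wavelet bases. Gaussian measurements are treated in Section \ref{sec:gauss} and arbitrary ones in Section \ref{sec:arbitrary}. We derive the optimal recovery guarantees in Section \ref{sec:recovery} and close with some remarks in Section \ref{sec:conclusion}.

The letters \(c\) and \(C\) denote positive absolute constants which may change from line to line. We abbreviate \(A\leq CB\) by \(A\lesssim B\) or \(B\gtrsim A\), and two-sided estimates by \(A\sim B\). By \(|\cdot|\) we mean the Euclidean norm of a vector, the Frobenius norm of a matrix, or the cardinality of a set. For matrices, \(\|\cdot\|_p\) is the operator norm on \(\ell^p\). Finally, \(g\) is a standard Gaussian vector of the appropriate dimension.

\section{Images and Wavelet Bases}\label{sec:images}

In this section, we define the quantities to be estimated and collect the required facts on the total variation.

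\subsection{Total Variation}

Let \(N\geq2\). We regard an image \(x\in\R^{N\times N}\) as a function on the grid graph and denote by \(\nabla x\) the vector of its differences along the edges. Then \(|\nabla x|\leq\sqrt8\,|x|\). We set
\[
	\TV(x)\isdef\|\nabla x\|_1,\qquad
	\lambda(t)\isdef\log(eN^2/t),\quad 1\leq t\leq N^2.
\]

\begin{definition}
The \emph{Gelfand width} of the total variation ball is
\[
	\gamma_m\isdef\inf_A\,\sup\{|f|:Af=0,\ \TV(f)\leq1\},
\]
where \(A\) ranges over all linear maps \(\R^{N\times N}\to\R^m\). Moreover, \(\Gamma(s,m)\) is the infimum of all \(\Gamma\) for which there are such a map \(A\) and an arbitrary decoder \(\Delta\colon\R^m\to\R^{N\times N}\) with
\begin{equation}\label{eq:guarantee}
	|x-\Delta(Ax)|\leq\Gamma\,\frac{\sigma_s(\nabla x)_1}{\sqrt s}
	\qquad\text{for all }x\in\R^{N\times N}.
\end{equation}
\end{definition}

The conjecture from \cite{NW13} would imply that \(\Gamma(s,m)\lesssim1\) for \(m\geq Cs\lambda(s)\). On the other hand, \eqref{eq:guarantee} forces \(\Delta(0)=0\). Applying it to the kernel of \(A\), we find
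\begin{equation}\label{eq:Gamma_lower}
	\Gamma(s,m)\geq\sqrt s\,\gamma_m.
\end{equation}

\subsection{Haar Bases}

Let \(N\) be a power of two, and let \(\phi_{j,k}\) and \(\psi_{j,k}\) be the normalised Haar scaling vectors and wavelets on the dyadic intervals of length \(2^{-j}N\). The \emph{isotropic} Haar basis consists of the constant image and the products \(\phi_{j,k}\otimes\psi_{j,k'}\), \(\psi_{j,k}\otimes\phi_{j,k'}\), and \(\psi_{j,k}\otimes\psi_{j,k'}\). The \emph{tensor-product} Haar basis consists of all products of two elements of \(\{\phi_{0,0}\}\cup\{\psi_{j,k}\}\). We identify either basis with the orthogonal matrix \(\Psi\) having these columns.

The next lemma is a consequence of \cite{CDPX99} for the isotropic basis. We transfer it by the argument of \cite{HvR24}.

\begin{lemma}\label{lm:haar}
For both bases, there holds \(\sigma_{s+1}(\Psi^\tp x)_2\lesssim s^{-1/2}\TV(x)\).
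\end{lemma}

\begin{proof}
Subtracting the mean costs one term. Let \(v\) contain the remaining isotropic coefficients. The \(k\)-th largest of them is at most \(C\TV(x)/k\), see \cite{CDPX99} and the discrete version in \cite{NW13}. This proves the isotropic case.

The tensor-product coefficients are \(Uv\), where \(U\) is orthogonal and block diagonal with blocks \(T_j\otimes I\), \(I\otimes T_j\), and \(I\). Here, \(T_j\) expands the \(\phi_{j,k}\) in the univariate Haar basis. The nonzero entries in a column of \(T_j\) have the moduli \(2^{(i-j)/2}\), \(0\leq i<j\), and \(2^{-j/2}\). Hence \(\sum_i|u_{ik}|^{1/2}\lesssim1\) for all \(k\), so that \(U\) is uniformly bounded on \(\ell^{1/2}\). If \(v'\) retains the \(s\) largest entries of \(v\), then \(\|v'\|_{1/2}\lesssim s\TV(x)\), and Stechkin's inequality yields
\[
	\sigma_s(Uv)_2\leq s^{-3/2}\|Uv'\|_{1/2}+|v-v'|\lesssim s^{-1/2}\TV(x).\qedhere
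\]
\end{proof}

\subsection{Auxiliary Results}

For a finite set \(S\subseteq\Z^2\), let \(\partial S\) be its edge boundary. We quote the following result.

\begin{theorem}[Ding and Wirth \cite{DW23}]\label{thm:DW}
Let \((g_i)_{i\in\Z^2}\) be independent standard Gaussians and \(\ell\geq3\). If \(S\) ranges over the connected subsets of \([-\ell,\ell]^2\cap\Z^2\) which contain the origin, then
\[
	\E\max_S\frac{1}{|\partial S|}\sum_{i\in S}g_i\sim\log^{3/4}\ell.
\]
\end{theorem}

A \emph{patch of size \(\ell\)} is a rectangle \(Q\) of pixels with side lengths in \([\ell,2\ell)\). For \(v\in\R^Q\), let \(\|v\|_Q\) be the total variation of the extension of \(v\) by zero to \(\Z^2\). We denote the dual norm by \(\|\cdot\|_{Q,*}\).

\begin{lemma}\label{lm:patch}
For each patch \(Q\) of size \(\ell\geq1\), there holds
\[
	|v|\leq\|v\|_Q\leq4\|v\|_1,\qquad
	w_Q\isdef\E\|g\|_{Q,*}\sim\log^{3/4}(e\ell).
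\]
If \(v\) has mean zero, then \(\|v\|_Q\) is at most \(C\) times the variation of \(v\) along the edges inside \(Q\).
\end{lemma}

\begin{proof}
The first estimates follow from the co-area formula, the isoperimetric inequality \(|S|^{1/2}\leq|\partial S|/4\), and the triangle inequality. The co-area formula also shows that \(\|g\|_{Q,*}\) is the maximum of \(|\sum_{i\in S}g_i|/|\partial S|\) over the connected sets \(S\subseteq Q\). Thus, Theorem \ref{thm:DW} gives the lower bound on \(w_Q\).

If we prescribe the sign of the sum and one pixel of \(S\), then the maximum is a \(1\)-Lipschitz function of \(g\) with mean at most \(C\log^{3/4}(e\ell)\). By Gaussian concentration, maximising over these \(8\ell^2\) or fewer choices adds at most \(C\log^{1/2}(e\ell)\).

Finally, the sum of \(|v_i|\) over the boundary pixels is bounded by a multiple of \(\ell^{-1}\|v\|_1\) plus the interior variation. The last claim hence follows from Poincar\'e's inequality.
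\end{proof}

\section{Gaussian Measurements}\label{sec:gauss}

In this section, \(G\) is an \(m\times N^2\) matrix with independent standard Gaussian entries and \(m\leq N^2\). We first prove a Sobolev inequality on its kernel and then a converse.

\begin{proposition}\label{prop:sobolev}
With probability at least \(1-Ce^{-cm}\), all images \(f\) satisfy
\[
	\sqrt m\,|f|\lesssim|Gf|+\lambda(m)^{3/4}\TV(f).
\]
\end{proposition}

\begin{proof}
Let \(\theta>0\) be a small absolute constant. We may assume \(\theta m\geq1\). Partition the grid into at most \(\theta m\) patches of size \(\lceil N/\sqrt{\theta m}\,\rceil\), so that \(w_Q\lesssim\lambda(m)^{3/4}\). The random variable
\[
	\eta_Q\isdef\sup\big\{\langle g,v\rangle-2w_Q\|v\|_Q:v\in\R^Q,\ |v|\leq1\big\}
\]
is nonnegative and \(1\)-Lipschitz in \(g\). It vanishes with probability at least \(\frac12\), hence \(\E\eta_Q^2\leq1\). Let \(\bar g\) be the patchwise mean of \(g\). Splitting \(f\) into its patchwise mean and the remainder, we infer from Lemma \ref{lm:patch} that
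\[
	\langle g,f\rangle\leq\bigg(|\bar g|+\Big(\sum_Q\eta_Q^2\Big)^{1/2}\bigg)|f|
	+C\lambda(m)^{3/4}\TV(f).
\]
The bracket has mean at most \(2\sqrt{\theta m}\). Therefore, if first \(\theta\) and then \(\theta'\) are chosen small, the set
\[
	\mathcal S\isdef\big\{f:|f|=1,\ \lambda(m)^{3/4}\TV(f)\leq\theta'\sqrt m\big\}
\]
satisfies \(\E\sup_{\mathcal S}\langle g,f\rangle\leq\sqrt m/4\). Gordon's theorem \cite{Gor88} states that
\[
	\inf_{\mathcal S}|Gf|\geq\sqrt{m-1}-\E\sup_{\mathcal S}\langle g,f\rangle-t
\]
with probability at least \(1-e^{-t^2/2}\). With \(t=\sqrt m/4\), we obtain the claim on \(\mathcal S\). For unit vectors outside \(\mathcal S\), it holds by definition.
\end{proof}

The converse is an analogue of the \(\ell^1\)-quotient property used in \cite{Woj10}.

\begin{proposition}\label{prop:quotient}
Let \(m\leq cN^2\). With probability at least \(1-e^{-m}\), every \(y\in\R^m\) can be written as \(y=Gf\) with \(\TV(f)\lesssim\lambda(m)^{-3/4}|y|\).
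\end{proposition}

\begin{proof}
Choose \(M\geq Cm\) disjoint congruent squares \(Q\) of side length \(\ell\sim N/\sqrt m\), and write \(w\isdef w_Q\sim\lambda(m)^{3/4}\). Consider the images \(f\) which are supported on these squares and satisfy \(\|f|_Q\|_Q\leq1/M\) for all \(Q\). They have \(\TV(f)\leq1\), and their measurements form a convex set with the support function
\[
	h(u)=\frac1M\sum_Q\big\|(G^\tp u)|_Q\big\|_{Q,*}.
\]
For \(|u|=1\), this is an \(M^{-1/2}\)-Lipschitz function of the standard Gaussian vector \(G^\tp u\) and has mean \(w\). With probability at least \(1-2\cdot9^me^{-Mw^2/32}\geq1-e^{-m}\), we thus have \(|h-w|\leq w/4\) on a \(\frac14\)-net of the sphere. Since \(h\) is a seminorm, this implies first \(h\leq5w/3\) and then \(h\geq w/3\) on the whole sphere. The convex set therefore contains the ball of radius \(w/3\).
\end{proof}

\begin{theorem}\label{thm:gauss}
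Let \(4\leq s\leq N^2\).
\begin{enumerate}
\item If \(m\geq Cs\lambda(s)^{3/2}\), then the following holds with probability at least \(1-Ce^{-cm}\). For all \(x\) and \(y\) with \(|y-Gx|\leq\varepsilon\sqrt m\), every minimiser \(\hat x\) of the total variation subject to \(|y-G\hat x|\leq\varepsilon\sqrt m\) satisfies
\[
	|x-\hat x|\lesssim s^{-1/2}\sigma_s(\nabla x)_1+\varepsilon.
\]
\item There is an image \(x\) with an \(s\)-sparse gradient such that, for \(m\leq cs\lambda(s)^{3/2}\) and with probability at least \(1-2e^{-m/2}\), some image \(f\) satisfies \(Gf=Gx\) and \(\TV(f)<\TV(x)\).
\end{enumerate}
\end{theorem}

\begin{proof}
Let \(h\isdef\hat x-x\) and let \(S\) index the \(s\) largest entries of \(\nabla x\). From \(\TV(\hat x)\leq\TV(x)\), we obtain
\begin{equation}\label{eq:cone}
	\TV(h)\leq2\|(\nabla h)_S\|_1+2\sigma_s(\nabla x)_1.
\end{equation}
We have \(\|(\nabla h)_S\|_1\leq\sqrt{8s}\,|h|\), \(|Gh|\leq2\varepsilon\sqrt m\), and \(\lambda(m)\leq\lambda(s)\). Inserting this into Proposition \ref{prop:sobolev} and absorbing \(|h|\) proves (1).

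For (2), let \(x\) be the indicator of \(k\isdef\lfloor s/4\rfloor\) pairwise nonadjacent pixels. Then \(\TV(x)\geq2k\), and \(|Gx|\leq2\sqrt{mk}\) with probability at least \(1-e^{-m/2}\). The assumption on \(m\) implies that \(m/N^2\) is small and that \(\lambda(m)\gtrsim\lambda(s)\). Proposition \ref{prop:quotient} thus gives \(f\) with \(Gf=Gx\) and \(\TV(f)\leq C\lambda(s)^{-3/4}\sqrt{mk}<2k\).
\end{proof}

\section{Arbitrary Measurements}\label{sec:arbitrary}

The preceding argument relies on the independence of the columns of \(G\). The goal of this section is to dispense with it. Only the decomposition into patches matters here, so we work with an arbitrary norm \(\|\cdot\|\) on \(\R^D\) such that
\begin{equation}\label{eq:norm}
	|v|\leq\|v\|\leq D|v|.
\end{equation}
Let \(\|\cdot\|_*\) be its dual and \(w\isdef\E\|g\|_*\). For an absolute constant \(\alpha\), we consider integers with
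\begin{equation}\label{eq:parameters}
	L\geq(2D)^\alpha,\qquad\log m\geq L^5,\qquad M\isdef Lm,\qquad d\isdef MD.
\end{equation}
We write \(A\ple B\) if \(A\leq(2D)^CB\) with \(C\) independent of \(\alpha\). Finitely many such factors occur, and we choose \(\alpha\) so large that each is at most \(L^{1/10}\).

A vector \(f\in\R^d\) consists of \(M\) patches \(f_p\in\R^D\), and we set \(\tn f\isdef\sum_p\|f_p\|\). The indices \(p,q\) always refer to patches, so that \(A_{pq}\) is a \(D\times D\) block of a \(d\times d\) matrix \(A\). The indices \(i,j\) refer to single coordinates. Finally, we fix a subspace \(E\subseteq\R^d\) of dimension at most \(m\), with orthogonal projection \(P\). We seek \(f\perp E\) for which \(|f|/\tn f\) is large.

\subsection{Nonlinear Selection}

We first construct a bounded map whose linear part, with respect to a Gaussian measure, has a trace of at least the order \(w\).

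\begin{lemma}\label{lm:selection}
There are smooth odd maps \(F_t\colon\R^D\to\R^D\), \(0\leq t\leq1\), and a symmetric matrix \(K\) with the following properties.
\begin{enumerate}
\item There holds \(\|F_t(y)\|\leq2\) and \(\partial_tF_t+\sum_i\partial_i^2F_t=0\). All spatial derivatives up to order four are \(\ple1\).
\item The Jacobian satisfies \(\E F_t'(\sqrt{2t}\,g)=K\) for all \(t\).
\item There holds \(\frac{1}{3D^2}I\leq K\leq2I\) and \(\kappa\isdef\tr K\gtrsim w\).
\end{enumerate}
\end{lemma}

\begin{proof}
The function \(h(y)\isdef\|y\|_*+|y|/D\) is convex, even, and homogeneous. Its gradient \(\Theta\) satisfies \(|\Theta|\leq\|\Theta\|\leq2\) almost everywhere by \eqref{eq:norm}. Then
\[
	F_t(y)\isdef\E\,\Theta\big(y+\sqrt{3-2t}\,g\big)
\]
satisfies (1), and (2) holds with \(K\isdef F_0'(0)=\E[\Theta(g)g^\tp]/\sqrt3\). In particular, \(\|K\|_2\leq2\), and \(\kappa=\E h(g)/\sqrt3\) by Euler's identity. Moreover, \(K\) is the Hessian of \(y\mapsto\E h(y+\sqrt3g)\) at the origin. The first term of \(h\) contributes a positive semidefinite matrix, and the second contributes \(\E|g|/(\sqrt3D^2)\) times the identity.
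\end{proof}

We extend \(K\) to all patches by the Kronecker product \(\Kb\isdef I_M\otimes K\) and set
\[
	\delta\isdef(L\kappa)^{-1/2}.
\]

\subsection{Change of Coordinates}

The next lemma provides a transform \(\Phi\) with controlled column sums. The measurements of \(\Phi\xi\) are reproduced by means of a field \(Y\xi\) whose covariance is bounded on most patches and has a small \(\ell^4\)-norm. The reweighting in the proof is in the spirit of Lewis' change of density \cite{Lew78} and of the control of leverage scores in \cite{CLM15}.

\begin{lemma}\label{lm:coordinates}
There are \(d\times d\) matrices \(\Phi\) and \(Y\) such that \(P\Phi=\delta P\Kb Y\) and
\begin{equation}\label{eq:Phi}
	\|\Phi\|_2\leq2,\qquad\|\Phi\|_1\leq d^{1/8},\qquad|\Phi|^2\geq e^{-4}M\kappa.
\end{equation}
The matrix \(\rho\isdef YY^\tp\) satisfies
\begin{equation}\label{eq:rho}
	\|\rho\|_2\ple L,\qquad\sum_{i,j}\rho_{ij}^4\leq d,\qquad\tr\rho\leq d,
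\end{equation}
and \(\rho_{pp}\leq2I\) for all but at most \(d/L\) patches \(p\).
\end{lemma}

\begin{proof}
Given a positive semidefinite matrix \(W\), let \(R\isdef e^{-W}\) and let \(\Pi\) be the orthogonal projection onto \(R\Kb^{1/2}E\). We put
\[
	\Phi\isdef\Kb^{1/2}R,\qquad Y\isdef\delta^{-1}\Kb^{-1/2}R\Pi.
\]
The range of \(\Phi-\delta\Kb Y=\Kb^{1/2}R(I-\Pi)\) is orthogonal to \(E\). Since \(\|R\|_2\leq1\), we have \(\|\Phi\|_2\leq2\) and \(\|\rho\|_2\ple L\), whatever \(W\) is. Next, we define
\[
	S\isdef\rho^{\odot3}+L\diag\big((\rho_{pp}-I)_+\big)_p,\qquad
	W^\star\isdef\frac{\kappa}{D}\,\Kb^{-1/2}S\,\Kb^{-1/2},
\]
where \(\rho^{\odot3}\) is the entrywise cube and \((\cdot)_+\) is the positive part of a symmetric matrix. By Schur's product theorem, \(W^\star\) is positive semidefinite. Its column sums are controlled by \(\sum_i|\rho_{ij}|^3\leq\|\rho\|_2^3\), which gives \(\|W^\star\|_1\ple L^3\). Thus, \(W\mapsto W^\star\) maps the compact convex set of positive semidefinite matrices with \(\|W\|_1\leq L^4\) into itself. It is continuous because \(R\) is invertible. By Brouwer's theorem, we may assume that \(W=W^\star\).

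We now have \(\|\Phi\|_1\ple e^{L^4}\leq m^{1/L}\), which implies the second estimate in \eqref{eq:Phi}. Since \(RWR\leq I\), there holds
\[
	\frac{\kappa\delta^2}{D}\tr(S\rho)=\tr(WR\Pi R)=\tr(RWR\,\Pi)\leq m.
\]
In other words, \(\tr(S\rho)\leq d\), and hence
\[
	\sum_{i,j}\rho_{ij}^4+L\sum_p\tr(\rho_{pp}-I)_+\leq d.
\]
This bounds the number of exceptional patches. By H\"older's inequality, it also gives \(\tr\rho\leq d\) and \(\tr S\leq2d\). Consequently, \(\tr(\Kb W)\leq2M\kappa=2\tr\Kb\). Jensen's inequality for the spectral measure of \(W\), weighted by \(\Kb\), yields
\[
	|\Phi|^2=\tr(\Kb e^{-2W})\geq e^{-4}M\kappa.\qedhere
\]
\end{proof}

We apply these matrices to a random sparse vector. Its sparsity is chosen such that the large entries of \(Y\) contribute little. Let \(Y_{pj}\in\R^D\) be the \(p\)-th patch of the \(j\)-th column of \(Y\). For an integer \(k\), we put
\[
	\tau\isdef L^{-2}\sqrt{k/d},\qquad
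	\omega_p\isdef\tau\sum_{j:\,|Y_{pj}|>\tau}|Y_{pj}|\leq\tr\rho_{pp}.
\]
If \(k\) runs through the powers of four in \([d^{1/4},d^{1/2}]\), then \(\tau\) runs through at least \(cL^5\) terms of a dyadic progression. The sum of \(\sum_p\omega_p\) over these values is at most \(2|Y|^2\leq2d\). Hence, we can fix \(k\in[d^{1/4},d^{1/2}]\) with
\begin{equation}\label{eq:window}
	\sum_p\omega_p\ple ML^{-5}.
\end{equation}
Note that \(k\geq L^{10}\) by \eqref{eq:parameters}. With independent uniform indices \(j_l\in\{1,\dots,d\}\) and independent random signs \(\varepsilon_l\), we define
\[
	\xi\isdef\sqrt{d/k}\,\sum_{l=1}^k\varepsilon_le_{j_l},
	\qquad\text{so that}\qquad\E\,\xi\xi^\tp=I.
\]

\subsection{Replacing the Dense Part}

We now show that the measurements of \(\Kb Y\xi\) can be reproduced at a bounded cost per patch.

\begin{lemma}\label{lm:replacement}
There is a random vector \(z\) such that
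\[
	Pz=P\Kb Y\xi,\qquad\E\tn z\lesssim M,\qquad\E|z|^2\ple M.
\]
\end{lemma}

\begin{proof}
We call a patch \emph{good} if \(\rho_{pp}\leq2I\). Split \(Y=Y'+Y''\), where \(Y'\) retains the vectors \(Y_{pj}\) with \(|Y_{pj}|\leq\tau\), and let \(\rho'\isdef Y'(Y')^\tp\) and \(\rho''\isdef Y''(Y'')^\tp\). Then \(\rho'_{pp}\leq\rho_{pp}\). The increments of \(Y\xi\) split accordingly,
\[
	a^l\isdef\sqrt{d/k}\,\varepsilon_lYe_{j_l}=\check a^l+\hat a^l,
	\qquad|\check a^l_p|\leq L^{-2},
\]
where \(\check a^l\) stems from \(Y'\) and \(\hat a^l\) from \(Y''\). For good \(p\), let \(b_p^l\) be centred Gaussian vectors with covariance \((2I-\rho'_{pp})/k\), independent of each other and of all previous variables. We put
\[
	u_p^l\isdef\check a_p^l+b_p^l,\qquad
	y_p^l\isdef u_p^1+\dots+u_p^l,\qquad
	H_p^l\isdef F'_{(l-1)/k}(y_p^{l-1}).
\]
The vectors \(u_p^l\) are centred, have covariance \(2I/k\), and satisfy
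\begin{equation}\label{eq:moments}
	\E|u_p^l|^3\ple k^{-1}L^{-2},\qquad\E|u_p^l|^4\ple k^{-1}L^{-4}.
\end{equation}
Define \(v_p\isdef0\) for the other patches and
\[
	v_p\isdef\sum_{l=1}^k\big((H_p^l-K)a_p^l+H_p^lb_p^l\big)
\]
for good \(p\). We claim that \(z\isdef\Kb Y\xi+v-Pv\) has the required properties. The identity \(Pz=P\Kb Y\xi\) is clear. Since the summands of \(v\) are martingale differences, we have \(\E|v|^2\ple M\), and hence \(\E|z|^2\ple M\). It remains to estimate \(\E\tn z\). For good \(p\), there holds
\begin{equation}\label{eq:z}
	z_p=\sum_lH_p^lu_p^l+\sum_lH_p^l\hat a_p^l-(Pv)_p,
\end{equation}
whereas \(z_p=K(Y\xi)_p-(Pv)_p\) otherwise.

\smallskip
\emph{Step 1: The main term.} By Taylor's formula and the differential equation for \(F_t\), we have
\[
	F_{t+1/k}(y+u)-F_t(y)=F_t'(y)u
	+\Big[\tfrac12F_t''(y)(u,u)-\tfrac1k\sum_i\partial_i^2F_t(y)\Big]+r
\]
with \(|r|\ple|u|^3+|u|/k+k^{-2}\). We sum this along \((y_p^l)_l\) and use \(F_0(0)=0\). By \eqref{eq:moments}, the brackets are martingale differences of total variance \(\ple L^{-4}\), and the remainders have total mean modulus \(\ple L^{-2}\). It follows that
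\[
	\E\Big\|\sum_lH_p^lu_p^l-F_1(y_p^k)\Big\|\ple L^{-2}.
\]
As \(\|F_1\|\leq2\), the first terms in \eqref{eq:z} contribute at most \(3M\) to \(\E\tn z\).

\smallskip
\emph{Step 2: Large entries and exceptional patches.} By \eqref{eq:window}, the second terms in \eqref{eq:z} contribute
\[
	\ple\sqrt{k/d}\,\sum_{p,j}|Y''_{pj}|=L^2\sum_p\omega_p\ple ML^{-3}.
\]
By the Cauchy--Schwarz inequality, the terms \(K(Y\xi)_p\) on the exceptional patches contribute \(\ple(d/L)^{1/2}(\tr\rho)^{1/2}\ple ML^{-1/2}\).

\smallskip
\emph{Step 3: The projection.} From now on, \(p\) and \(q\) range over good patches. Let \(Z_p^l\isdef H_p^l-K\). Given the past, the vectors \(H_p^lb_p^l\) are centred and independent, with covariances \(\ple I/k\), while \(a^l\) has covariance \(\rho/k\). Therefore,
\begin{equation}\label{eq:Pv}
	\E|Pv|^2\ple m+\frac1k\sum_l\sum_{p,q}
	\big|\E\tr\big(P_{qp}Z_p^l\rho_{pq}(Z_q^l)^\tp\big)\big|.
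\end{equation}
The terms with \(p=q\) contribute \(\ple\sum_p|P_{pp}|\leq m\).

For \(p\neq q\), consider the product of an entry of \(Z_p^l\) and an entry of \(Z_q^l\). This is a function of \((y_p^{l-1},y_q^{l-1})\) whose derivatives up to order three are \(\ple1\). By Lindeberg's replacement argument and \eqref{eq:moments}, its mean changes by \(\ple L^{-2}\) if we pass to a Gaussian pair with the same covariance. For \(t=(l-1)/k\), this pair has marginal covariances \(2tI\) and cross covariance \(t\rho'_{pq}\). For an independent pair, the mean would vanish by Lemma \ref{lm:selection}(2). Gaussian interpolation between the two pairs thus shows that the mean of the product is \(\ple|\rho'_{pq}|+L^{-2}\) in modulus.

We insert this into \eqref{eq:Pv}. Since \(|P|^2\leq m\) and \(|\rho|^2\leq\|\rho\|_2\tr\rho\ple LM\), we arrive at
\begin{equation}\label{eq:Pv2}
	\E|Pv|^2\ple\sqrt m\,\big(\sqrt M+\sqrt\Xi\,\big),\qquad
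	\Xi\isdef\sum_{p,q}|\rho_{pq}|^2|\rho'_{pq}|^2.
\end{equation}

\smallskip
\emph{Step 4: The estimate of \(\Xi\).} Let \(Y_p\) be the \(D\times d\) matrix formed by the rows of \(Y\) in patch \(p\). With the Frobenius inner product, there holds
\[
	|\rho_{pq}|^2=\langle Y_p^\tp Y_p,Y_q^\tp Y_q\rangle,\qquad
	\langle\rho'_{pq},\rho''_{pq}\rangle
	=\big\langle(Y'_p)^\tp Y''_p,(Y'_q)^\tp Y''_q\big\rangle.
\]
Both are Gram matrices in \((p,q)\), so that \(\sum_{p,q}|\rho_{pq}|^2\langle\rho'_{pq},\rho''_{pq}\rangle\geq0\). Hence, \(\Xi\) does not decrease if \(\rho'\) is replaced by \(\rho'+\rho''\). Moreover,
\[
	|\rho_{pq}-\rho'_{pq}-\rho''_{pq}|
	\leq\sum_j\big(|Y'_{pj}||Y''_{qj}|+|Y''_{pj}||Y'_{qj}|\big)
	\leq\omega_p+\omega_q.
\]
We have \(\omega_p\leq2D\) on good patches and \(\sum_q|\rho_{pq}|^2\leq D\|\rho\|_2^2\ple L^2\). With \eqref{eq:rho} and \eqref{eq:window}, we conclude that
\[
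	\Xi\leq2\sum_{p,q}|\rho_{pq}|^4+2\sum_{p,q}|\rho_{pq}|^2(\omega_p+\omega_q)^2
	\ple M+L^2\sum_p\omega_p\ple M.
\]
Now \eqref{eq:Pv2} gives \(\E|Pv|^2\ple ML^{-1/2}\), and therefore
\[
	\E\tn{Pv}\leq D\sqrt M\,\E|Pv|\ple ML^{-1/4}.
\]
Together with Steps 1 and 2, this shows \(\E\tn z\lesssim M\).
\end{proof}

\begin{theorem}\label{thm:abstract}
There is an absolute constant \(\alpha\) such that, under the assumptions \eqref{eq:norm} and \eqref{eq:parameters}, every subspace of \((\R^D)^M\) of codimension at most \(m\) contains a vector \(f\neq0\) with
\[
	|f|\gtrsim\frac{\E\|g\|_*}{\sqrt m}\sum_{p=1}^M\|f_p\|.
\]
\end{theorem}

\begin{proof}
Write the subspace as \(E^\perp\). By Lemmata \ref{lm:coordinates} and \ref{lm:replacement}, it contains the random vector \(f\isdef\Phi\xi-\delta z\). The bound on the column sums of \(\Phi\) yields
\[
	\tn{\Phi\xi}\leq D\|\Phi\|_1\|\xi\|_1\leq Dd^{1/8}\sqrt{dk}\leq Dd^{7/8}\leq\delta M,
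\]
where the last step uses \(\log d\geq L^5\). Hence,
\[
	\E\tn f\lesssim\delta M=\sqrt{Mm/\kappa}.
\]
On the other hand, \(\E|\Phi\xi|^2=|\Phi|^2\), and \eqref{eq:Phi} implies
\[
	\E|\Phi\xi|^4\leq3|\Phi|^4+\frac{d^2}{k}\|\Phi\|_2^4\leq4|\Phi|^4.
\]
By H\"older's inequality, \(\E|\Phi\xi|\geq|\Phi|/2\gtrsim\sqrt{M\kappa}\). Since \(\delta^2\E|z|^2\ple M\kappa/L\), we also have \(\E|f|\gtrsim\sqrt{M\kappa}\). Some realisation of \(f\) is therefore nonzero and satisfies \(|f|\gtrsim\kappa m^{-1/2}\tn f\). The claim follows from \(\kappa\gtrsim w\).
\end{proof}

\section{Optimal Recovery Guarantees}\label{sec:recovery}

We now return to images and combine the preceding results.

\subsection{Uniform Recovery}

\begin{theorem}\label{thm:widths}
For \(1\leq m<N^2\), there holds
\[
	\min\{\lambda(m),\log\log(16m)\}^{3/4}\lesssim\sqrt m\,\gamma_m\lesssim\lambda(m)^{3/4}.
\]
In particular, for each \(\beta>0\) and with constants depending only on \(\beta\),
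\[
	\gamma_m\sim\frac{\log^{3/4}(eN^2/m)}{\sqrt m},\qquad
	\frac{N^2}{(\log N)^\beta}\leq m<N^2.
\]
\end{theorem}

\begin{proof}
The upper bound is Proposition \ref{prop:sobolev} if \(m\) is large. For bounded \(m\), we measure the mean and apply Lemma \ref{lm:patch} to the whole grid.

For the lower bound, let \(A\) have \(m\) rows and put \(r\isdef\min\{N^2/m,\log m\}\). The kernel of \(A\) contains an image \(f\neq0\) supported on \(m+1\) pixels, for which \(\TV(f)\leq4\sqrt{m+1}\,|f|\). This settles the case of bounded \(r\).

Otherwise, let \(\ell\isdef\lfloor r^\theta\rfloor\geq4\), \(D\isdef\ell^2\), and \(L\isdef\lceil(2D)^\alpha\rceil\). If \(\theta\) is a sufficiently small absolute constant, then \(L^5\leq\log m\) and the grid contains \(Lm\) disjoint squares \(Q\) of side length \(\ell\). By Lemma \ref{lm:patch}, the norm \(\|\cdot\|_Q\) satisfies \eqref{eq:norm}, and \(w_Q\gtrsim\log^{3/4}r\). Images supported on these squares obey \(\TV(f)\leq\tn f\), and those in the kernel of \(A\) form a subspace of codimension at most \(m\). Theorem \ref{thm:abstract} thus gives \(\sqrt m\,\gamma_m\gtrsim\log^{3/4}r\), which is the claim.
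\end{proof}

For the upper bound on \(\Gamma(s,m)\), we follow \cite{NW13} and measure the image and its gradient separately. Let \(G_1\) and \(G_2\) be independent Gaussian matrices with \(\lfloor m/2\rfloor\) rows each, and let
\begin{equation}\label{eq:ensemble}
	Ax\isdef(G_1x,\ G_2\nabla x).
\end{equation}
If \(m\geq Cs\lambda(s)\), then, with probability at least \(1-Ce^{-cm}\), all \(v\in\ker G_2\) and all index sets with \(|S|\leq s\) satisfy \(\|v_S\|_1\leq\frac14\|v\|_1\), cf.\ \cite{FR13}. In this event, \eqref{eq:cone} shows that
\begin{equation}\label{eq:gradient}
	G_2\nabla\hat x=G_2\nabla x,\quad\TV(\hat x)\leq\TV(x)
	\quad\Longrightarrow\quad\TV(x-\hat x)\leq4\sigma_s(\nabla x)_1.
\end{equation}

\begin{theorem}\label{thm:main}
There is an absolute constant \(C_0\) such that, for \(C_0s\lambda(s)\leq m<N^2\),
\begin{equation}\label{eq:main}
	\Gamma(s,m)\lesssim\sqrt{s/m}\,\log^{3/4}(eN^2/m).
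\end{equation}
This bound is attained by total variation minimisation. For \(m\geq N^2/(\log N)^\beta\), the reverse inequality holds with a constant depending only on \(\beta\).

In particular, let \(C_1\geq C_0\) and \(m=\lceil C_1s\lambda(s)\rceil<N^2\). Then \(\Gamma(s,m)\lesssim\lambda(s)^{1/4}\) and, with constants depending only on \(C_1\) and \(\beta\),
\[
	\Gamma(s,m)\sim\log^{1/4}(eN^2/s),\qquad s\geq\frac{N^2}{(\log N)^\beta}.
\]
\end{theorem}

\begin{proof}
Let \(A\) be given by \eqref{eq:ensemble}, and let \(\hat x\) minimise the total variation subject to \(A\hat x=Ax\). Since \(G_1(x-\hat x)=0\), Proposition \ref{prop:sobolev} and \eqref{eq:gradient} imply \eqref{eq:main}. The reverse inequality follows from \eqref{eq:Gamma_lower} and Theorem \ref{thm:widths}. For the last claim, note that \(\lambda(m)\leq\lambda(s)\) and that \(\lambda(m)\geq\max\{1,\lambda(s)-\log(2C_1\lambda(s))\}\).
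\end{proof}

\begin{remark}
Fix \(C_1\), choose \(s=\lfloor\theta N^2\rfloor\), and let first \(N\to\infty\) and then \(\theta\to0\). Theorem \ref{thm:main} shows that \(\Gamma(s,m)\) is unbounded, which disproves the conjecture from \cite{NW13}. More precisely, for \(m\geq N^2/(\log N)^\beta\), a bounded constant in \eqref{eq:guarantee} requires \(m\) to be at least of the order \(s\log^{3/2}(eN^2/m)\). By Theorem \ref{thm:gauss}, this order suffices.
\end{remark}

\subsection{Recovery of a Fixed Image}

The images constructed in Section \ref{sec:arbitrary} depend on the measurement matrix. We finally show that this is essential. Let \(N\) be a power of two and let \(\Psi\) be either Haar basis. Given the measurements \eqref{eq:ensemble}, we decode in two stages:
\begin{enumerate}
\item Choose \(\tilde x\) of minimal total variation subject to \(G_2\nabla\tilde x=G_2\nabla x\).
\item Choose \(v\) of minimal \(\ell^1\)-norm subject to \(G_1\Psi v=G_1x-G_1\tilde x\), and return \(\hat x\isdef\tilde x+\Psi v\).
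\end{enumerate}
In the first stage, the choice is made without reference to \(G_1\).

\begin{theorem}
Let \(Cs\lambda(s)\leq m\leq cN^2\). For every fixed image \(x\), with probability at least \(1-Ce^{-cm}\), there holds
\[
	|x-\hat x|\lesssim s^{-1/2}\sigma_s(\nabla x)_1.
\]
\end{theorem}

\begin{proof}
We use Wojtaszczyk's theorem \cite{Woj10}, see also \cite[Chapter 11]{FR13}. It states that, for \(Cs\log(ed/s)\leq m\leq cd\), \(\ell^1\)-minimisation recovers a fixed \(u\in\R^d\) from \(m\) Gaussian measurements up to a Euclidean error \(C\sigma_s(u)_2\), with probability at least \(1-Ce^{-cm}\). The matrix \(G_1\Psi\) is Gaussian and independent of \(u\isdef\Psi^\tp(x-\tilde x)\). Lemma \ref{lm:haar} and \eqref{eq:gradient} therefore give
\[
	|x-\hat x|=|u-v|\lesssim\sigma_{s+1}(u)_2
	\lesssim s^{-1/2}\TV(x-\tilde x)\lesssim s^{-1/2}\sigma_s(\nabla x)_1.\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

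The logarithmic factor in the guarantee of Needell and Ward cannot be removed. With \(m\sim s\log(N^2/s)\) measurements, it can always be lowered to \(\log^{1/4}(N^2/s)\), and this is optimal for every matrix and every decoder if \(s\geq N^2/(\log N)^\beta\). For Gaussian matrices, total variation minimisation succeeds from the order of \(s\log^{3/2}(N^2/s)\) measurements and not from fewer. For a fixed image, the conjectured bound is attained with the help of either isotropic or tensor-product wavelets.

We have not determined the Gelfand widths for all \(m\). Theorem \ref{thm:abstract} requires patches whose dimension is at most a power of \(\log m\). For \(m=N\), for instance, our bounds therefore leave open whether a structured matrix can outperform a Gaussian one. On the other hand, Theorem \ref{thm:abstract} uses no property of the norm beyond \eqref{eq:norm}, so it applies equally to other regularisers which are controlled by sums of local norms.

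\end{document}
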